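\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleright}
\newcommand{\ul}{\underline}

\begin{document}

\title[Structure theorems for coseparable corings]
{A direct proof of the Strong Structure Theorem for coseparable corings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of B\"ohm and Vercruysse, an $R$-firmly projective comodule
$\Sigma$ of a coseparable coring, with $R$ a left ideal in its endomorphism
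ring, induces an equivalence between firm $R$-modules and comodules as soon as
its canonical map is surjective. We give a short proof, in the same generality,
that needs neither Morita theory nor cotensor products. The proof also shows
that the corresponding weak structure theorem holds for every comodule, with no
finiteness, projectivity or flatness assumption.
\end{abstract}
\maketitle

\section*{Introduction}

A recurring theme in Hopf-Galois theory, of which Schneider's
\cite[Theorem I]{Sch} is the best known instance, is that a surjective
canonical map is bijective in the presence of a suitable injectivity condition,
and that a descent theorem follows. For corings, coseparability is such a
condition. Results in this direction were obtained in
\cite[Proposition 5.6]{CDV}, \cite[5.7, 5.8]{Wis} and
\cite[Corollary 9.4]{Ver}, by arguments that involve projectivity of the coring
over its base ring. B\"ohm and Vercruysse \cite[Theorem 2.18]{BV} removed that
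assumption, working with the comodules over firm rings of \cite{GV}. The step
from a \emph{bijective} canonical map to an equivalence is also treated, for
coseparable comonads in a bicategory, in \cite[Section 3]{GVbic}.

The proof in \cite{BV} translates the problem into Morita theory. The coring
$\Cc$ is made into a firm ring, its left and right comodules are identified with
firm modules, and the cotensor product over $\Cc$ is identified with the tensor
product \cite[Proposition 2.17]{BV}. The theory of \cite{GV} provides a left
comodule dual to the given comodule $\Sigma$, and describes the right adjoint of
$-\ot_R\Sigma$ as a cotensor functor. These data are assembled into a Morita
context, to which the Kato-Ohtake Theorem \cite{KO} is applied.

Our purpose is to show that all of these steps can be omitted. We use
coseparability only through the natural retraction $m\ot_Ac\mapsto m\cdot c$ of
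the coaction of a right comodule, and we do not need to know that it is
associative. There are two observations.
\begin{enumerate}[(1)]
\item If $\Sigma$ generates $\Cc$, then the evaluation map
$\Hom^\Cc(\Sigma,M)\ot_{\End^\Cc(\Sigma)}\Sigma\to M$ is onto, and its kernel
$K$ satisfies both $K\cdot\Cc=0$ and $K\subseteq K\cdot\Cc$. So the counit of
the adjunction is invertible.
\item The functor $-\ot_R\Sigma$ reflects isomorphisms. So the unit is
invertible as well, by a triangle identity.
\end{enumerate}
The only tools are right exactness of the tensor product and textbook facts on
adjoint functors. Observation (1) holds for an arbitrary comodule $\Sigma$, and
in this respect it goes beyond \cite[Theorem 2.18]{BV}.

The ingredients have well-known sources. The retraction $m\ot_Ac\mapsto m\cdot c$
is standard, see \cite[26.1]{BW}, \cite{BKW} and \cite[Section 2]{Wis}. Showing
that a kernel is both annihilated and reproduced by a multiplication is a
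classical device of Morita theory. It is used in \cite[Lemma 1.10]{BV}, and our
identity \eqref{eq:key} takes the place of the mixed associativity law there.
Observation (2) rests on the Maschke-type averaging of $A$-linear endomorphisms,
cf.\ \cite[4.3]{Wis}. The simplification comes from applying these devices
directly to the Hom-tensor adjunction.

There are two sections. Section \ref{sec:prelim} states the hypotheses and
verifies the few standard formulae that we use. Section \ref{sec:str} proves (1)
and (2), deduces the theorem of B\"ohm and Vercruysse (Theorem
\ref{thm:strong}), and ends with examples on the role of its hypotheses.

\medskip
{\bf Notations and conventions.}
All rings are associative algebras over a commutative ring $k$, possibly without
unit. A right module $N$ over a ring $R$ is \emph{firm} if the action
$N\ot_RR\to N$ is bijective, and $\Mm_R$ is the category of such modules. Firm
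left modules are defined likewise, and $R$ is \emph{firm} if it is firm as a
module over itself.

We fix a unital ring $A$ and an $A$-coring $(\Cc,\Delta,\varepsilon)$. Comodules
are right $\Cc$-comodules; they form the category $\Mm^\Cc$. We write
$\Delta(c)=c^{(1)}\ot_Ac^{(2)}$ and $\rho(m)=m^{[0]}\ot_Am^{[1]}$ for the
coproduct and for coactions, suppressing summation. We also fix a comodule
$\Sigma$, and put $T:=\End^\Cc(\Sigma)$ and $\Sigma^*:=\Hom_A(\Sigma,A)$.

From category theory we use that a right adjoint is fully faithful if and only
if the counit is invertible, and that a left adjoint is an equivalence if and
only if both unit and counit are invertible \cite[IV.3, IV.4]{ML}.

\section{Comodules and adjoint functors}\label{sec:prelim}

\subsection{Firmly projective comodules}

The material of this subsection is known, see \cite{GV} and
\cite[Section 2.1]{BV}.

For a right $T$-module $H$, the coaction of $\Sigma$ makes $H\ot_T\Sigma$ a
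comodule, and each map $x\mapsto h\ot_Tx$ is colinear. So is the evaluation map
\[
\ev_M:\Hom^\Cc(\Sigma,M)\ot_T\Sigma\to M,\qquad h\ot_Tx\mapsto h(x),
\]
for every comodule $M$. There is an isomorphism of right $T$-modules
\begin{equation}\label{eq:hat}
\Sigma^*\to\Hom^\Cc(\Sigma,\Cc),\qquad f\mapsto\hat f,\qquad
\hat f(x):=f(x^{[0]})x^{[1]},
\end{equation}
with inverse $\varphi\mapsto\varepsilon\circ\varphi$.

Now let $R$ be a firm ring and let $\Sigma$ be an $R$-$\Cc$ bicomodule. This
means that $R$ acts on $\Sigma$ through a ring map $\iota:R\to T$. Put
$\Sigma^\dagger:=\Sigma^*\ot_RR$. The two hypotheses of \cite[Theorem 2.18]{BV}
on $R$ and $\Sigma$ read as follows.

\begin{itemize}
\item[(P)] \emph{$\Sigma$ is an $R$-firmly projective right $A$-module.} That
is, $\Sigma$ is a firm left $R$-module and there is a ring map
\[
\jmath:R\to\Sigma\ot_A\Sigma^*,\qquad r\mapsto e_r\ot_Af_r
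\]
(summation suppressed) such that $rx=e_rf_r(x)$ for all $x\in\Sigma$. Here
$\Sigma\ot_A\Sigma^*$ has the product $(x\ot_Af)(y\ot_Ag)=xf(y)\ot_Ag$.

\item[(I)] \emph{$R$ is a left ideal in $T$.} That is, $R$ has a left $T$-module
structure $\act$ such that
\[
\iota(t\act r)=t\,\iota(r)\quad\text{and}\quad\iota(r)\act s=rs,
\qquad\text{for }t\in T,\ r,s\in R.
\]
\end{itemize}
As in \cite{BV}, the map $\iota$ need not be injective. The second equation in
(I) says that the action factors through $T\ot_RR$. It follows from the first
when $\iota$ is injective. In general it is implicit in \cite{BV}, where (I) is
used in the form $T\ot_RR\cong R$, and the theorem is false without it (Example
\ref{ex:hyp}).

Under (P) we identify $\Sigma^\dagger\ot_R\Sigma$ with $\Sigma^*\ot_R\Sigma$.
This is the \emph{comatrix coring} of \cite{GV}. Its coproduct and counit are
\[
f\ot_Rrx\mapsto(f\ot_Re_r)\ot_A(f_r\ot_Rx)
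\qquad\text{and}\qquad f\ot_Rx\mapsto f(x),
\]
and the \emph{canonical map} is the $A$-bimodule map
\[
\can:\Sigma^*\ot_R\Sigma\to\Cc,\qquad f\ot_Rx\mapsto\hat f(x).
\]
The functors to be studied are
\[
F:=-\ot_R\Sigma:\Mm_R\to\Mm^\Cc,\qquad
G:=\Hom^\Cc(\Sigma,-)\ot_RR:\Mm^\Cc\to\Mm_R .
\]
The values of $G$ are firm because $R$ is firm.

\begin{lemma}\label{lem:adj}
Assume {\rm (P)} and {\rm (I)}.
\begin{enumerate}[(i)]
\item $F$ is left adjoint to $G$, with unit and counit
\[
\nu_N(nr)=(n\ot_R-)\ot_Rr,\qquad\zeta_M(h\ot_Rr\ot_Rx)=h(rx).
\]
\item Up to isomorphisms of their domains, $\zeta_M$ equals $\ev_M$ for every
comodule $M$, and $\zeta_\Cc$ equals $\can$.
\item $\can$ is a morphism of $A$-corings.
\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. The map $\nu_N$ is well defined since $N\cong N\ot_RR$. The triangle
identities are the equalities $n\ot_Rrx=nr\ot_Rx$ in $FN$ and
$hr\ot_Rs=h\ot_Rrs$ in $GM$.

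\ul{(ii)}. Since $\Sigma$ is firm, $FGM\cong\Hom^\Cc(\Sigma,M)\ot_R\Sigma$. This
tensor product is already balanced over $T$, because $\Sigma=R\Sigma$ and
\[
ht\ot_Rrx=h\,\iota(t\act r)\ot_Rx=h\ot_Rt(rx).
\]
This gives the first claim. The second follows from \eqref{eq:hat}.

\ul{(iii)}. We have $\varepsilon(\hat f(x))=f(x)$ and, as $\hat f\circ\iota(r)$
is colinear,
\[
\Delta(\hat f(rx))=\hat f(rx^{[0]})\ot_Ax^{[1]}
=\hat f(e_r)f_r(x^{[0]})\ot_Ax^{[1]}=\hat f(e_r)\ot_A\hat f_r(x).\qedhere
\]
\end{proof}

\subsection{Coseparable corings}

The coring $\Cc$ is \emph{coseparable} if $\Delta$ has a bicolinear retraction
$\mu$. In this case the $A$-bimodule map
$\gamma:=\varepsilon\circ\mu:\Cc\ot_A\Cc\to A$ satisfies
\begin{equation}\label{eq:gamma}
c^{(1)}\gamma(c^{(2)}\ot_Ad)=\gamma(c\ot_Ad^{(1)})d^{(2)}
\qquad\text{and}\qquad\gamma\circ\Delta=\varepsilon,
\end{equation}
since both sides of the first equation equal $\mu(c\ot_Ad)$. For a comodule $M$,
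consider the right $A$-linear map
\[
M\ot_A\Cc\to M,\qquad m\ot_Ac\mapsto m\cdot c:=m^{[0]}\gamma(m^{[1]}\ot_Ac).
\]
Its three properties below are all that we need from coseparability.

\begin{lemma}\label{lem:dot}
Let $\Cc$ be coseparable, $M$ a comodule and $m\in M$.
\begin{enumerate}[(i)]
\item $m^{[0]}\cdot m^{[1]}=m$.
\item $g(m\cdot c)=g(m)\cdot c$, for all $c\in\Cc$ and all colinear maps
$g:M\to M'$.
\item The map $\ell_m:\Cc\to M$, $c\mapsto m\cdot c$, is colinear.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\gamma\circ\Delta=\varepsilon$. In (ii), both sides equal
$g(m^{[0]})\gamma(m^{[1]}\ot_Ac)$. For (iii), the first equation in
\eqref{eq:gamma} gives
\begin{align*}
\rho(m\cdot c)&=m^{[0]}\ot_Am^{[1]}\gamma(m^{[2]}\ot_Ac)\\
&=m^{[0]}\ot_A\gamma(m^{[1]}\ot_Ac^{(1)})c^{(2)}
=m\cdot c^{(1)}\ot_Ac^{(2)}.\qedhere
\end{align*}
\end{proof}

\section{Structure theorems}\label{sec:str}

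\subsection{The Weak Structure Theorem}

The ring $R$ and the hypotheses (P) and (I) play no part in this subsection.

\begin{theorem}\label{thm:weak}
Let $\Sigma$ be any comodule of a coseparable coring $\Cc$. If $\ev_\Cc$ is
surjective, then $\ev_M$ is bijective for every comodule $M$. In other words,
$\Hom^\Cc(\Sigma,-):\Mm^\Cc\to\Mm_T$ is fully faithful.
\end{theorem}

\begin{proof}
Put $P:=\Hom^\Cc(\Sigma,M)\ot_T\Sigma$. By assumption, every element of $\Cc$ is
a sum of elements $\varphi(x)$, with $\varphi\in\Hom^\Cc(\Sigma,\Cc)$ and
$x\in\Sigma$. By Lemma \ref{lem:dot} (i) and (iii), every element of $M$ is
therefore a sum of elements
\[
m\cdot\varphi(x)=\ev_M\big((\ell_m\circ\varphi)\ot_Tx\big).
\]
Thus $\ev_M$ is surjective.

Next we claim that, for all $p\in P$ and all $\varphi$ and $x$ as above,
\begin{equation}\label{eq:key}
p\cdot\varphi(x)=(\ell_{\ev_M(p)}\circ\varphi)\ot_Tx .
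\end{equation}
Both sides are additive in $p$, so let $p=h\ot_Ty$. Then
\[
p\cdot\varphi(x)=h\ot_T\big(y\cdot\varphi(x)\big)
=(h\circ\ell_y\circ\varphi)\ot_Tx=(\ell_{h(y)}\circ\varphi)\ot_Tx .
\]
The outer equalities are Lemma \ref{lem:dot} (ii), applied to $h\ot_T-$ and to
$h$. The middle one holds because $\ell_y\circ\varphi\in T$.

Let $K$ be the kernel of $\ev_M$ as a map of right $A$-modules. By
\eqref{eq:key}, $K\cdot\Cc=0$. Since $\ev_M$ is surjective, the sequence
\[
K\ot_A\Cc\longrightarrow P\ot_A\Cc\longrightarrow M\ot_A\Cc\longrightarrow0
\]
is exact. For $p\in K$, the image of $\rho(p)$ in $M\ot_A\Cc$ is
$\rho(\ev_M(p))=0$. Hence $\rho(p)=\sum_ip_i\ot_Ac_i$ with all $p_i\in K$, and
Lemma \ref{lem:dot} (i) gives $p=\sum_ip_i\cdot c_i=0$.
\end{proof}

In particular, any comodule that generates a coseparable coring is a Galois
comodule in the sense of \cite[4.1]{Wis}.

\subsection{The Strong Structure Theorem}

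The next lemma makes no assumption on the canonical map.

\begin{lemma}\label{lem:reflect}
If $\Cc$ is coseparable and {\rm (P)} and {\rm (I)} hold, then $F$ reflects
isomorphisms.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dot} (ii), (iii) and \eqref{eq:hat}, there is a $T$-bimodule
map
\[
\tau:\Sigma\ot_A\Sigma^*\to T,\qquad y\ot_Af\mapsto\ell_y\circ\hat f .
\]
It satisfies $\tau\circ\jmath=\iota$, since by Lemma \ref{lem:dot} (ii) and (i)
\[
\tau(\jmath(r))(x)=e_r\cdot\big(f_r(x^{[0]})x^{[1]}\big)
=(rx^{[0]})\cdot x^{[1]}=r(x^{[0]}\cdot x^{[1]})=rx .
\]
The map $\jmath$ is left $R$-linear, as
$\jmath(rs)=e_rf_r(e_s)\ot_Af_s=re_s\ot_Af_s$. Using (I), we obtain left
$R$-linear maps
\[
R\cong R\ot_RR\xrightarrow{\ \jmath\ot_RR\ }\Sigma\ot_A\Sigma^\dagger
\xrightarrow{\ \tau\ot_RR\ }T\ot_RR\xrightarrow{\ \act\ }R .
\]
Their composite sends $rs$ to $\iota(r)\act s=rs$, so it is the identity. Thus
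$R$ is a direct summand of the left $R$-module $\Sigma\ot_A\Sigma^\dagger$.

Let $u$ be a morphism in $\Mm_R$ such that $u\ot_R\Sigma$ is bijective. Then
$u\ot_R\Sigma\ot_A\Sigma^\dagger$ is bijective, and hence so is its direct
summand $u\ot_RR\cong u$.
\end{proof}

We can now prove \cite[Theorem 2.18]{BV}.

\begin{theorem}[B\"ohm--Vercruysse]\label{thm:strong}
Consider a coseparable coring $\Cc$ over a unital ring $A$, a firm ring $R$ and
an $R$-$\Cc$ bicomodule $\Sigma$. Suppose that $\Sigma$ is $R$-firmly projective
as a right $A$-module and that $R$ is a left ideal in $\End^\Cc(\Sigma)$. Then
these four conditions are equivalent.
\begin{enumerate}[(i)]
\item The map $\can:\Sigma^\dagger\ot_R\Sigma\to\Cc$ is surjective;
\item The map $\can$ is an $A$-coring isomorphism;
\item The functor $G=\Hom^\Cc(\Sigma,-)\ot_RR:\Mm^\Cc\to\Mm_R$ is fully
faithful;
\item The functor $F=-\ot_R\Sigma:\Mm_R\to\Mm^\Cc$ is an equivalence.
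\end{enumerate}
\end{theorem}

\begin{proof}
Condition (iii) says that the counit $\zeta$ is invertible. In particular, (iv)
implies (iii).

\ul{(i)$\Rightarrow$(iii)}. In view of Lemma \ref{lem:adj} (ii), this is Theorem
\ref{thm:weak}.

\ul{(iii)$\Rightarrow$(ii)}. By Lemma \ref{lem:adj} (ii) and (iii), $\can$ is a
bijective morphism of corings.

\ul{(ii)$\Rightarrow$(i)}. This is clear.

\ul{(iii)$\Rightarrow$(iv)}. For $N\in\Mm_R$, the composite
$\zeta_{FN}\circ F\nu_N$ is the identity, so $F\nu_N$ is invertible. By Lemma
\ref{lem:reflect}, so is $\nu_N$. Thus both the unit and the counit are
invertible.
\end{proof}

The following examples show what the hypotheses contribute.

\begin{example}\label{ex:hyp}
Let $k$ be a field and $A=\Cc=k$. This coring is coseparable, and its comodules
are the vector spaces.
\begin{enumerate}[(i)]
\item Let $\Sigma$ be infinite dimensional and $R=T$. Then (I) holds and Theorem
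\ref{thm:weak} applies. If $J\subsetneq T$ is the ideal of maps of finite rank,
then $F(T/J)=\Sigma/J\Sigma=0$. So (P), which is not needed for the Weak
Structure Theorem, cannot be dropped from the Strong one.

\item Let $\Sigma=k^2$ and $R=k$. Then (P) holds, and
$\can:\Sigma^*\ot_k\Sigma\to k$ is surjective but not injective. So (I) cannot
be dropped.

\item Let $\Sigma=k$ and $R=k\times k$, and let $\iota:R\to T=k$ be the first
projection. Then (P) holds, $\can$ is bijective, and $\iota$ is $T$-linear for
the scalar action of $T$ on $R$. However, $F(0\times k)=0$. So the second
equation in (I) must be part of the meaning of `left ideal' when $\iota$ is not
injective.
\end{enumerate}
\end{example}

\end{document}
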